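\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\SP}{\mathcal SP}

\title[Compressible Euler equations with damping]
{An elementary proof of the time asymptotic expansion for the damped Euler equations, with the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Wu stated that the two-term expansion around the diffusion wave of the damped Euler equations has a remainder of order $(1+t)^{-3/2}$ for every decreasing pressure law. Their argument uses an approximate Green function. We replace it by one energy inequality and one $L^1$ inequality for the second anti-derivative of the remainder. This gives their full estimate whenever a certain eigenvalue $\mu$ is nonpositive, in particular for $P(v)=v^{-\gamma}$ with $\gamma\ge1$. The restriction cannot be removed. If $\mu>0$, as happens for $0<\gamma<1$, the stated estimate is false, and we prove it with the optimal extra factor $(1+t)^{\mu}$.
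\end{abstract}

\maketitle

\section{Introduction}

We study the damped Euler equations in one Lagrangian space variable,
\begin{equation}\label{euler}
\begin{cases}
v_t-u_x=0,\\
u_t+P(v)_x=-u,
\end{cases}
\qquad (v,u)(x,0)=(v_0,u_0)(x)\to(v_\pm,0)\quad\text{as }x\to\pm\infty .
\end{equation}
Here $v>0$ is the specific volume, $u$ is the velocity, and the smooth pressure obeys $P>0$ and $P'<0$. Throughout we write
\[
\tau=1+t,\qquad \xi=x/\sqrt\tau,\qquad \delta=|v_+-v_-|.
\]

Neglecting $u_t$ leads to the porous medium equation and Darcy's law,
\begin{equation}\label{pme}
\bar v_t=(a\bar v_x)_x,\qquad \bar u=a\bar v_x,\qquad a=-P'(\bar v).
\end{equation}
The diffusion wave is the self-similar solution $\bar v=\bar v(\xi)$ with limits $v_\pm$. Hsiao and Liu \cite{HL} proved that it attracts small perturbations, with $\|v-\bar v\|_{L^\infty}=O(\tau^{-1/2})$. Nishihara \cite{N} reached $\tau^{-3/4}$ by time-weighted energy estimates, and Nishihara, Wang and Yang \cite{NWY} reached $\tau^{-1}$ with an approximate Green function. A profile that is not self-similar was used by Mei \cite{Mei}. For time-dependent damping, Geng, Huang, Jin and Wu \cite{GHJW} introduced an expansion around the diffusion wave; see \cite{FS} for recent energy estimates in that setting.

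For \eqref{euler}, Huang and Wu \cite{HW} considered the first two terms of this expansion,
\begin{equation}\label{exp}
v_*=\bar v+\tau^{-1}G_1'(\xi),\qquad u_*=\bar u-\tfrac12\tau^{-3/2}(\xi G_1)'(\xi),
\end{equation}
where
\begin{equation}\label{G}
aG_1'+\tfrac12\xi G_1+\tfrac12\xi a\bar v'=0,\qquad G_1(0)=0.
\end{equation}
Let $V=\int_{-\infty}^x(v-v_*)\,dy$, $V_0=V(\cdot,0)$ and $V_1=u_0-u_*(\cdot,0)$. Their hypothesis is
\begin{equation}\label{data}
(V_0,V_1)\in H^5\times H^4,\qquad V_i=\partial_x\tilde V_i,\quad \tilde V_i\in L^1\cap L^2\quad(i=0,1).
\end{equation}
Put $N(0)=\|V_0\|_{H^5}+\|V_1\|_{H^4}$ and $\delta_1=\|\tilde V_0\|_{L^1}+\|\tilde V_1\|_{L^1}$. Theorem 1.1 of \cite{HW} asserts global existence and
\begin{equation}\label{HW}
\sum_{l+k\le5,\ l\le1}\tau^{l+\frac k2+\frac34}\|\partial_t^l\partial_x^kV(t)\|_{L^2}\le C\big(\sqrt{N^2(0)+\delta}+\delta_1\big)
\end{equation}
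whenever $\sqrt{N^2(0)+\delta}+\delta_1$ is small.

Our purpose is to give a short proof of \eqref{HW}. It turns out that \eqref{HW} does not hold for every pressure, so we also determine exactly when it holds. Introduce the Schwarzian derivative of $P$, and with it a potential and an operator in the variable $\xi$:
\begin{equation}\label{L}
\SP=\frac{P'''}{P'}-\frac32\Big(\frac{P''}{P'}\Big)^2,\qquad
Q=\tfrac12a\,\SP(\bar v)\,(\bar v')^2,\qquad
Lh=(ah')'-\tfrac12\xi h'+Qh .
\end{equation}
Let $\mu=\mu(P,v_\pm)$ be the principal eigenvalue of $L$, constructed for small $\delta$ in Lemma \ref{weights}, and let $\mu_+=\max(\mu,0)$. We shall see that $|\mu|\le C\delta^2$ and that $\mu$ is an average of $Q$ with a positive weight.

\begin{theorem}\label{main}
There are $\epsilon_0,C>0$, depending only on $P$ and $v_-$, with the following property. If \eqref{data} holds and
\[
\e:=N(0)+\delta+\delta_1\le\epsilon_0,
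\]
then \eqref{euler} has a unique global classical solution with $(v-v_*,u-u_*)\in C([0,\infty);H^4)$, and
\begin{equation}\label{rate}
\sum_{l+k\le5,\ l\le1}\tau^{l+\frac k2+\frac34}\|\partial_t^l\partial_x^kV(t)\|_{L^2}\le C\e\,\tau^{\mu_+}.
\end{equation}
In particular \eqref{HW} holds if $\mu\le0$. This is the case if $\SP\le0$ between $v_-$ and $v_+$.
\end{theorem}

Here we used that $\e\le2(\sqrt{N^2(0)+\delta}+\delta_1)$ for $\delta\le1$. Since $(V_x,V_t)=(v-v_*,u-u_*)$, Sobolev's inequality gives the following.

\begin{corollary}\label{cor}
The solution in Theorem \ref{main} satisfies
\[
\|(v-v_*)(t)\|_{L^\infty}\le C\e\,\tau^{-\frac32+\mu_+},\qquad
\|(u-u_*)(t)\|_{L^\infty}\le C\e\,\tau^{-2+\mu_+}.
\]
\end{corollary}

Thus the remainder in \eqref{exp} is of higher order for every pressure. The factor $\tau^{\mu_+}$ is optimal.

\begin{theorem}\label{sharp}
Fix a nonzero $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$. If $\delta$ is small enough and $\mu>0$, then the solution with $\tilde V_0=\sqrt\delta\,\chi$ and $\tilde V_1=0$ satisfies
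\[
\limsup_{t\to\infty}\ \tau^{\frac32-\mu}\|(v-v_*)(t)\|_{L^\infty}>0 .
\]
Hence the left side of \eqref{HW} is unbounded, although $\sqrt{N^2(0)+\delta}+\delta_1\le C\sqrt\delta$.
\end{theorem}

For $P=v^{-\gamma}$ one has $\SP=(1-\gamma^2)/(2v^2)$. So the theorem of \cite{HW} is true as stated for $\gamma\ge1$ and false for $0<\gamma<1$.

\begin{remark}
We refer to the arXiv text of \cite{HW}. In the proof of Lemma 4.9 there, the $L^2$ operator norm of a kernel $\partial_x^kR_G(x,t;y,s)$ is bounded by its $L^1$ norm in $y$. The kernel is not a function of $x-y$, so Young's inequality does not apply. Schur's test would also require the $L^1$ norm in $x$, which Lemma 4.5 of \cite{HW} does not estimate.
\end{remark}

The strategy is to integrate once more. By \eqref{data}, the function $W$ with $W_x=V$ has $L^1$ data, and \eqref{HW} follows if $W$ decays like a heat kernel. A single energy inequality reduces this decay, for all derivatives at once, to a bound for $\|W\|_{L^1}$. To obtain that bound we divide by the sound speed $c=\sqrt a$. Up to integrable errors, $U=W/c$ solves
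\[
U_{tt}+U_t-(aU_x)_x=\tau^{-1}QU .
\]
This is a pair of transport equations with positive coupling, so its $L^1$ norm is estimated by multiplying by signs. No Green function is needed, and the equation for $W$ is differentiated only once in time.

The individual tools are classical. The anti-derivative and the time weights come from \cite{HL,N}. The passage from an $L^1$ bound to $L^2$ decay is due to Nash \cite{Nash}; see \cite{KNN} for its time-weighted form. The two-velocity form of the telegraph equation is due to Goldstein and Kac \cite{Go,Kac}, and its $L^1$ contraction is familiar from relaxation systems \cite{Nat}. Weighting by a positive solution of the adjoint equation is as in \cite{MMP}. Decay rates governed by an eigenvalue in self-similar variables appear in \cite{GR,GJR}. No estimate from \cite{HW} or \cite{NWY} is used.

Section \ref{s2} collects the bounds for the expansion. Section \ref{s3} derives the equation for $W$ and the energy inequality. Section \ref{s4} contains the $L^1$ estimate and the proofs of both theorems. Subsection \ref{s42} is not needed to prove \eqref{HW} when $\SP\le0$.

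\medskip
\noindent{\bf Notations.} The positive constants $C,c_0$ depend only on $P$ and $v_-$, and in Theorem \ref{sharp} also on $\chi$. We write $\|\cdot\|$ for the norm of $L^2(\R)$ and $\jx=(1+\xi^2)^{1/2}$. For $\alpha=(l,k)$ let
\[
\partial^\alpha=\partial_t^l\partial_x^k,\qquad D^\alpha=D^{l,k}=\tau^{l+\frac k2}\partial^\alpha,\qquad
\mathcal A_n=\{(l,k):\ l\le1,\ l+k\le n\}.
\]
Inside a time integral, $\tau$ is evaluated at the integration variable. We use the inequalities
\begin{equation}\label{GN}
\|f\|_{L^\infty}^2\le\|f\|\|f_x\|,\qquad
\|f\|\le C\|f\|_{L^1}^{2/3}\|f_x\|^{1/3},\qquad
\|f\|_{L^\infty}\le C\|f\|_{L^1}^{2/3}\|f_{xx}\|_{L^\infty}^{1/3}.
\end{equation}

\section{The time asymptotic expansion}\label{s2}

By \cite{DP}, the problem $(a\bar v')'+\frac12\xi\bar v'=0$, $\bar v(\pm\infty)=v_\pm$, has a unique solution, and it is monotone. In particular $a$ lies between two positive constants. Integrating this equation and \eqref{G}, we find
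\begin{equation}\label{m}
a\bar v'=bm,\qquad G_1=bm\log m,\qquad\text{where}\quad
m(\xi)=\exp\Big(-\int_0^\xi\frac{\eta\,d\eta}{2a(\eta)}\Big)
\end{equation}
and $b=(v_+-v_-)/\int (m/a)\,d\xi=O(\delta)$.

\begin{lemma}\label{profile}
There is a smooth function $F$ such that
\begin{equation}\label{res}
v_{*t}-u_{*x}=0,\qquad u_{*t}+P(v_*)_x+u_*=-F_x .
\end{equation}
For $|\alpha|\le5$ and $1\le|\beta|\le5$,
\begin{equation}\label{gauss}
|D^\beta\bar v|+\tau|D^\alpha(v_*-\bar v)|+\tau^2|D^\alpha F|\le C\delta e^{-c_0\xi^2}.
\end{equation}
\end{lemma}

\begin{proof}
The first identity holds because $v_*-\bar v$ and $u_*-\bar u$ are the $x$ and $t$ derivatives of $\tau^{-1/2}G_1$. Next,
\[
\bar u_t=-\tfrac12(\tau^{-1}\xi a\bar v')_x,\qquad
u_*-\bar u=-\tfrac12(\tau^{-1}\xi G_1)_x,\qquad
P(v_*)=P(\bar v)-\tau^{-1}aG_1'+g_2,
\]
where $g_2=\tau^{-2}(G_1')^2\int_0^1(1-\theta)P''(\bar v+\theta\tau^{-1}G_1')\,d\theta$. By Darcy's law and \eqref{G}, the second identity holds with
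\[
F=\tfrac12(\tau^{-1}\xi G_1)_t-g_2 .
\]
Differentiating \eqref{m} repeatedly shows that $\bar v'$, $G_1$ and each of their derivatives are bounded by $\delta m$ times a polynomial. This gives \eqref{gauss}.
\end{proof}

\section{Reduced system}\label{s3}

The pair $(v-v_*,u-u_*)$ solves a quasilinear hyperbolic system with symmetrizer $\operatorname{diag}(-P'(v),1)$. We use the standard local theory \cite{Kato}: small $H^4$ data give a unique solution in $C([0,T];H^4)\cap C^1([0,T];H^3)$ for some $T>0$, and it continues as long as its $H^4$ norm stays small.

By \eqref{res}, the function $V=V_0+\int_0^t(u-u_*)\,ds$ satisfies $V_x=v-v_*$, so it is the anti-derivative defined in the introduction. Moreover $V_{tt}+V_t=(F+P(v_*)-P(v))_x$. Define $W$ by the ordinary differential equation in time
\begin{equation}\label{W}
W_{tt}+W_t+P(v)-P(v_*)=F,\qquad (W,W_t)|_{t=0}=(\tilde V_0,\tilde V_1).
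\end{equation}
Then $W_x$ and $V$ solve the same equation with the same data. Hence
\[
W_x=V,\qquad w:=W_{xx}=v-v_*,\qquad \partial_t^lW\in C([0,T];H^{6-l})\quad(l=0,1,2).
\]
Set
\[
X(t)=\sum_{\alpha\in\mathcal A_6}\|D^\alpha W(t)\|.
\]
The left side of \eqref{rate} is at most $\tau^{1/4}X(t)$, and $X(0)\le C\e$ by the second inequality in \eqref{GN}. The case $\e=0$ is trivial. In Lemmas \ref{energy}, \ref{telegraph}, \ref{mass} and \ref{general} we assume that $\e>0$ is small and that
\begin{equation}\label{apriori}
X(t)\le\sqrt\e\qquad(0\le t\le T).
\end{equation}

\begin{lemma}\label{energy}
For $0\le t\le T$,
\begin{equation}\label{en}
\tau X(t)^2\le C\e^2+C\int_0^t\tau^{-1/2}\|W\|_{L^1}^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the differentiated equation.} The definition of $X$ and \eqref{GN} give
\begin{equation}\label{w}
\|D^\beta w\|\le\tau^{-1}X\quad(\beta\in\mathcal A_4),\qquad
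\|D^\beta w\|_{L^\infty}\le\sqrt\e\quad(\beta\in\mathcal A_3).
\end{equation}
So $A=-P'(v)$ lies between two positive constants, and $\tau|A_t|+\tau^{1/2}|A_x|\le C\sqrt\e$. For $\alpha=(l,k)\in\mathcal A_5$, the function $z=\partial^\alpha W$ solves
\begin{equation}\label{z}
z_{tt}+z_t-(Az_x)_x=f:=\partial^\alpha F-A_xz_x-r_\alpha,
\end{equation}
where $r_\alpha=\partial^\alpha[P(v)-P(v_*)]-P'(v)\partial^\alpha w$.

We have $|r_0|\le Cw^2$. For $\alpha\ne0$, the chain rule writes $r_\alpha$ as a sum of terms
\[
\big(P^{(n)}(v)-P^{(n)}(v_*)\big)\prod_{i=1}^n\partial^{\beta_i}v_*\quad(n\ge1),\qquad
P^{(n)}(v)\,\partial^{\beta_1}w\prod_{i=2}^n\partial^{\beta_i}w_i\quad(n\ge2),
\]
with $\beta_i\neq0$, $\sum\beta_i=\alpha$ and $w_i\in\{w,v_*\}$. Terms of the first kind are bounded by $C\delta\tau^{-l-k/2}|w|$. In a term of the second kind, the highest derivative of $w$ has order at most $4$, and we take it in $L^2$. Any other derivative of $w$ has order at most $2$, so all remaining factors can be taken in $L^\infty$. By \eqref{gauss} and \eqref{w},
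\begin{equation}\label{f}
\tau^{1+l+\frac k2}\|f\|\le C\delta\tau^{-3/4}+C\sqrt\e\,X .
\end{equation}

\emph{Step 2: the energy inequality.} Put
\[
E=\int(z_t^2+Az_x^2)\,dx,\qquad K=2E+\int\big(\tfrac12z^2+zz_t\big)\,dx,
\]
so that $\frac14\|z\|^2+E\le K\le\|z\|^2+\frac52E$. Multiply \eqref{z} by $z_t$ and by $z$. Since $|A_t|\le A/(4\tau)$, we get
\[
E'+\|z_t\|^2\le\frac{E}{4\tau}+\|f\|^2,\qquad K'+\frac12E\le2\|f\|^2+\|f\|\|z\|.
\]
For $l+k=5$ this is justified by mollifying in $x$ and using Friedrichs' commutator lemma, as $A$ is Lipschitz.

Let $p=1+2l+k\le7$ and $\sigma=t+70$. Then $\tau\le\sigma\le70\tau$ and $\frac52p/\sigma\le\frac14$, so
\begin{align*}
(\sigma^pK)'+\tfrac14\sigma^pE&\le C\sigma^{p-1}\|z\|^2+C\sigma^{p+1}\|f\|^2,\\
(\sigma^{p+1}E)'+\sigma^{p+1}\|z_t\|^2&\le C\sigma^pE+\sigma^{p+1}\|f\|^2 .
\end{align*}
We have $K(0)\le C\e^2$, because \eqref{W} gives $\|W_{tt}(0)\|_{H^4}\le C\e$. Integrate the first inequality, then the second, and insert \eqref{f}:
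\begin{multline}\label{step}
\tau\big(\|D^{l,k}W\|^2+\|D^{l,k+1}W\|^2\big)+\int_0^t\big(\|D^{l,k+1}W\|^2+\|D^{l+1,k}W\|^2\big)\,ds\\
\le C\e^2+C\int_0^t\big(\|D^{l,k}W\|^2+\e X^2\big)\,ds .
\end{multline}

\emph{Step 3: summation.} Apply \eqref{step} in the order $(0,0),\dots,(0,5),(1,0),\dots,(1,4)$. At every stage but the first, $\int_0^t\|D^{l,k}W\|^2ds$ has already appeared on the left. Summing and absorbing the term with $\e X^2$, we obtain
\[
\tau X^2+\int_0^tX^2\,ds\le C\e^2+C\int_0^t\|W\|^2\,ds .
\]
Finally, \eqref{GN} and Young's inequality give, for every $\theta>0$,
\[
\|W\|^2\le C\|W\|_{L^1}^{4/3}(\tau^{-1/2}X)^{2/3}\le\theta X^2+C_\theta\tau^{-1/2}\|W\|_{L^1}^2 .
\]
A small $\theta$ yields \eqref{en}.
\end{proof}

\section{The $L^1$ method}\label{s4}

\subsection{A two-velocity system}

Let
\[
c=\sqrt a,\qquad \psi=1/c,\qquad U=\psi W,\qquad q=\tau^{-1}Q(\xi).
\]
By \eqref{gauss}, $\tau|q|+\tau^2|q_t|\le C\delta^2e^{-c_0\xi^2}$. Define first $j$ and then $R$ by
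\begin{equation}\label{sys}
j_t+j+aU_x=0,\quad j|_{t=0}=0,\qquad\qquad U_t+j_x-qU=R .
\end{equation}

\begin{lemma}\label{telegraph}
The error $R$ satisfies
\begin{equation}\label{R}
\int_0^T\|R\|_{L^1}\,ds\le C\Big(\|\tilde V_1\|_{L^1}+\delta+\sup_{[0,T]}X^2\Big)\le C\e .
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi=\Psi(\bar v)$ with $\Psi=(-P')^{-1/2}$, and two differentiations give $\Psi''=-\frac12(\SP)\Psi$. Since $c_x=-\Psi'(\bar v)\,a\bar v_x$, equation \eqref{pme} yields the key identity
\begin{equation}\label{key}
\psi_t+c_{xx}=-\Psi''(\bar v)\,a\bar v_x^2=q\psi .
\end{equation}
Also $aU_x=cW_x-c_xW$, so $(aU_x)_x=\psi aW_{xx}-c_{xx}W$. Therefore
\[
U_{tt}+U_t-(aU_x)_x-qU=\psi(W_{tt}+W_t-aW_{xx})+2\psi_tW_t+\psi_{tt}W .
\]
Apply $\partial_t+1$ to the definition of $R$ and use \eqref{W}. This gives $R_t+R=H$, where
\[
H=\psi\big[F-P(v)+P(v_*)+P'(\bar v)w\big]+2\psi_tW_t+\psi_{tt}W-(q\psi W)_t .
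\]
By \eqref{gauss},
\[
|H|\le Cw^2+C\delta\tau^{-2}e^{-c_0\xi^2}\big(1+|W|+\tau|W_t|+\tau|w|\big).
\]
The Cauchy--Schwarz inequality and $X\le1$ now give $\|H\|_{L^1}\le C(\delta+X^2)\tau^{-3/2}$. Initially $R=\psi\tilde V_1+(\psi_t-q\psi)\tilde V_0$. Since $\int_0^T\|R\|_{L^1}ds\le\|R(0)\|_{L^1}+\int_0^T\|H\|_{L^1}ds$, we obtain \eqref{R}.
\end{proof}

Any pair $(U,j)$ can be written as $U=\rho_++\rho_-$, $j=c(\rho_+-\rho_-)$. In these variables
\begin{align}
\mathcal K_\pm(U,j):={}&(U_t+j_x-qU)\pm c^{-1}(j_t+j+aU_x)\notag\\
={}&2\partial_t\rho_\pm\pm2(c\rho_\pm)_x+\Big(1+\frac{c_t}{c}\Big)(\rho_\pm-\rho_\mp)-(q\pm c_x)(\rho_++\rho_-).\label{K}
\end{align}
For our pair, \eqref{sys} says that $\mathcal K_\pm(U,j)=R$. Put
\[
\hat U=|\rho_+|+|\rho_-|,\qquad \hat\jmath=c(|\rho_+|-|\rho_-|),\qquad M(t)=\int\hat U\,dx .
\]
Note that $|W|+|U|+|j|+|\hat\jmath|\le C\hat U$ and $M(0)\le C\e$.

\begin{lemma}\label{mass}
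We have $\mathcal K_\pm(\hat U,\hat\jmath)\le|R|$ almost everywhere. Moreover $M$ is bounded on $[0,T]$, and
\begin{equation}\label{M}
M(t)\le C\e+\int_0^t\!\!\int q\,\hat U\,dx\,ds .
\end{equation}
In particular $\|W(t)\|_{L^1}\le C\e$ if $\SP\le0$ between $v_-$ and $v_+$.
\end{lemma}

\begin{proof}
The coefficient of $\rho_\mp$ in \eqref{K} is $-(1+c_t/c+q\pm c_x)=-1+O(\delta)$, which is negative. The functions $\rho_\pm$ are $C^1$. Multiplying $\mathcal K_\pm(U,j)=R$ by $\operatorname{sgn}\rho_\pm$ therefore proves the first claim. The average of the two inequalities is
\[
\hat U_t+\hat\jmath_x\le q\hat U+|R| .
\]
Integrate it against $\zeta(x/r)$, where $\zeta\in C_c^\infty$, $0\le\zeta\le1$ and $\zeta(0)=1$. The flux term is at most $Cr^{-1/2}\|\hat\jmath\|$, which tends to zero uniformly on $[0,T]$ as $r\to\infty$. Since $q$ is bounded, Gronwall's inequality and Fatou's lemma show that $M$ is bounded. Dominated convergence and \eqref{R} then give \eqref{M}.
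\end{proof}

\subsection{Weights for a general pressure}\label{s42}

If $Q$ is positive somewhere, we integrate against a weight adapted to $L$. By \eqref{m}, $Lh=m^{-1}(amh')'+Qh$, so $L$ is symmetric with respect to $m\,d\xi$.

\begin{lemma}\label{weights}
For small $\delta$ and $i=0,1$, there are numbers $\mu_i=O(\delta^2)$ and smooth functions $h_i>0$ with $h_i(0)=1$ and
\begin{equation}\label{h}
Lh_i=\mu_i\jx^{-i}h_i,\qquad \jx^{1+i}|h_i'|+\jx|h_i''|\le C\delta^2h_i .
\end{equation}
With $\mu:=\mu_0$, the following hold.
\begin{enumerate}
\item[(a)] $C^{-1}\le h_1\le C$ and $C^{-1}\jx^{-1}\le h_0\le C\jx$. If $\mu\ge0$, then $h_0\le C$.
\item[(b)] $\mu\int mh_0\,d\xi=\int Qmh_0\,d\xi$, and $\mu_1=\kappa\mu$ with $0<\kappa\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y=ah_i'/h_i$, the equation in \eqref{h} becomes
\[
(my)'=mg,\qquad g=\mu_i\jx^{-i}-Q-y^2/a .
\]
Take a continuous $y$ in the ball $\sup\jx^{1+i}|y|\le\delta$, and choose $\mu_i$ so that $\int mg\,d\xi=0$. Then $\mu_i=O(\delta^2)$ and $|g|\le C\delta^2\jx^{-i}$. Set
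\[
\mathcal Ty=\frac1m\int_{-\infty}^\xi mg\,d\eta=-\frac1m\int_\xi^\infty mg\,d\eta .
\]
For $\eta\ge\xi\ge0$ we have $m(\eta)/m(\xi)\le e^{-c_0(\eta^2-\xi^2)}$. Hence
\begin{equation}\label{tail}
\frac1{m(\xi)}\int_\xi^\infty m(\eta)\langle\eta\rangle^{-n}\,d\eta\le C\jx^{-n-1}\qquad(\xi\ge0,\ n\ge0),
\end{equation}
and likewise on the negative half-line. So $\mathcal T$ maps the ball into the ball of radius $C\delta^2$, with Lipschitz constant $C\delta$.

The fixed point $y$ solves $y'=\frac{\xi}{2a}y+g$. It is therefore smooth, and $y'=O(\delta^2)$. Differentiating once more gives
\[
(my')'=m\Big[\Big(\frac\xi{2a}\Big)'y+g'\Big]=O(\delta^2)\,m,
\]
so $|y'|\le C\delta^2\jx^{-1}$ by \eqref{tail}. Thus $h_i=\exp\int_0^\xi(y/a)\,d\eta$ satisfies \eqref{h}.

The two-sided bounds in (a) follow by integrating $h_i'/h_i$. If $i=0$ and $\mu\ge0$, then $g\ge-C\jx^{-2}$. By \eqref{tail}, $y\operatorname{sgn}\xi\le C\jx^{-3}$, and so $h_0\le C$.

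For (b), integrate $Lh_0=\mu h_0$ against $m$ and against $mh_1$. The first integral gives the stated formula. The second gives $\mu\int mh_0h_1\,d\xi=\mu_1\int\jx^{-1}mh_0h_1\,d\xi$, and by (a) both integrals here lie between positive constants.
\end{proof}

\begin{remark}
The construction gives $\mu=\int mQ\,d\xi/\int m\,d\xi+O(\delta^4)$. Inserting \eqref{m} and $a=-P'(v_-)+O(\delta)$, one finds $\mu=\SP(v_-)\,\delta^2/(8\sqrt3\,\pi)+O(\delta^3)$. This formula is not used below.
\end{remark}

\begin{lemma}\label{general}
For every pressure and $0\le t\le T$, we have $\|W(t)\|_{L^1}\le CM(t)\le C\e\,\tau^{\mu_+}$.
\end{lemma}

\begin{proof}
Let $\mathcal L\phi=\phi_t+(a\phi_x)_x+q\phi$. For any pair $(U,j)$, the first line of \eqref{K} gives
\begin{equation}\label{dual}
\sum_\pm\tfrac12(\phi\pm c\phi_x)\,\mathcal K_\pm(U,j)
=(\phi U+\phi_xj)_t+(\phi j+a\phi_xU)_x-U\mathcal L\phi-\phi_{xt}j .
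\end{equation}
We take $\phi=\phi_1:=h_1(\xi)$ and, if $\mu>0$, also $\phi=\phi_0:=\tau^{-\mu}h_0(\xi)$. By Lemma \ref{weights},
\[
\mathcal L\phi_0=0,\qquad \mathcal L\phi_1=\mu_1\tau^{-1}\jx^{-1}h_1,
\]
and both weights satisfy
\begin{equation}\label{phi}
0<\phi\le C,\qquad c|\phi_x|\le\tfrac12\phi,\qquad|\phi_{xt}|\le C\delta^2\tau^{-3/2}\phi .
\end{equation}
Apply \eqref{dual} to $(\hat U,\hat\jmath)$. By Lemma \ref{mass} the left side is at most $\phi|R|$. We may integrate over $\R\times[0,t]$, because $M$ is bounded. Since $|\phi_x\hat\jmath|\le\frac12\phi\hat U$ and $\tau^{-3/2}$ is integrable, \eqref{R} and Gronwall's inequality give
\begin{equation}\label{weighted}
\int\phi\,\hat U(t)\,dx\le C\e+C\int_0^t\!\!\int\hat U\max(\mathcal L\phi,0)\,dx\,ds .
\end{equation}
If $\mu\le0$, then $\mathcal L\phi_1\le0$, and so $M\le C\e$.

If $\mu>0$, then \eqref{weighted} first gives $\int\phi_0\hat U\,dx\le C\e$. By (a) and (b), $\mathcal L\phi_1\le C\mu\tau^{\mu-1}\phi_0$. Using \eqref{weighted} with $\phi_1$, we conclude that
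\[
M(t)\le C\e+C\e\int_0^t\mu\tau^{\mu-1}\,ds\le C\e\,\tau^\mu .\qedhere
\]
\end{proof}

\subsection{Decay rate}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Assume \eqref{apriori} and insert Lemma \ref{general} into \eqref{en}. (If $\SP\le0$, use Lemma \ref{mass} instead and read $\mu_+$ as $0$.) This gives
\begin{equation}\label{final}
X(t)\le C\e\,\tau^{-\frac14+\mu_+}\qquad(0\le t\le T),
\end{equation}
with $C$ independent of $T$. For small $\epsilon_0$ we have $\mu_+\le\frac14$ and $C\e\le\frac12\sqrt\e$, so \eqref{final} improves \eqref{apriori}. The function $X$ is continuous, satisfies $X(0)\le\frac12\sqrt\e$, and controls the $H^4$ norm of $(v-v_*,u-u_*)$. By continuation the solution is global and \eqref{final} holds for all $t\ge0$. This proves \eqref{rate}. The last assertion of the theorem follows from Lemma \ref{weights}(b).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
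Here $\e\le C\sqrt\delta$, so all the estimates above hold for $t\ge0$. As $\tilde V_1=0$ and $X^2\le C\delta$, the first inequality in \eqref{R} gives $\int_0^\infty\|R\|_{L^1}ds\le C\delta$. Let
\[
J(t)=\int(\phi_0U+\phi_{0x}j)\,dx,\qquad\text{so that}\qquad J(0)=\sqrt\delta\int h_0\,\psi(\cdot,0)\,\chi\,dx\ge c_0\sqrt\delta .
\]
Apply \eqref{dual} to $(U,j)$ itself. By \eqref{phi} and $\int\phi_0\hat U\,dx\le C\e$,
\[
|J(t)-J(0)|=\Big|\int_0^t\!\!\int(\phi_0R+\phi_{0xt}j)\,dx\,ds\Big|\le C\delta .
\]
For small $\delta$ it follows that $J(t)\ge\frac12c_0\sqrt\delta$. Since $J\le C\tau^{-\mu}M$, we get
\begin{equation}\label{lower}
M(t)\ge C^{-1}\sqrt\delta\,\tau^\mu\qquad(t\ge0).
\end{equation}

Suppose now that $\|W_{xx}\|_{L^\infty}=\|v-v_*\|_{L^\infty}=o(\tau^{\mu-3/2})$. Lemma \ref{general} and the third inequality in \eqref{GN} give $\|W\|_{L^\infty}=o(\tau^{\mu-1/2})$. The first inequality in \eqref{GN} gives $\|U_x\|_{L^\infty}\le C\tau^{-3/4}X$, so $\|j\|_{L^\infty}\le C\tau^{-3/4}$ by \eqref{sys}. Hence $\|\hat U\|_{L^\infty}=o(\tau^{\mu-1/2})$. As $\|q\|_{L^1}\le C\tau^{-1/2}$ and $\mu>0$, inequality \eqref{M} yields
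\[
M(t)\le C\e+\int_0^to(\tau^{\mu-1})\,ds=o(\tau^\mu).
\]
This contradicts \eqref{lower} and proves the first assertion. If the left side of \eqref{HW} were bounded, \eqref{GN} would give $\|v-v_*\|_{L^\infty}=O(\tau^{-3/2})$, which has just been excluded.
\end{proof}

\end{document}
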